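\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\TOP}{\operatorname{TOP}}
\newcommand{\BOT}{\operatorname{BOT}}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\Sign}{\mathcal S}
\newcommand{\Conn}{\mathsf C}
\newcommand{\en}[1]{\|#1\|_{\mathsf Q}}
\title{Gaussian tails for bulk crossing heights of the planar\\
discrete Gaussian free field: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $\phi$ be the zero-boundary discrete Gaussian free field on
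$[-2N,2N]^2\cap\mathbb Z^2$, and let $H_N$ be the smallest $a$ for which
$\{|\phi|\leq a\}$ contains a nearest-neighbor left--right crossing of
$[-N,N]^2$. Fang and Xu recently proved that $(H_N)$ is tight, with an upper
tail of the form $\exp\{-ca^2/\log(2+a)\}$. We give a short proof of their
theorem, including its constants, and remove the logarithm: for all
$N\geq1$ and $a\geq0$,
\[
 \Phi\!\left(-a\sqrt{\frac2{\log2}}\right)\leq\PP(H_N>a)
 \leq3\exp\{-2^{-32}a^2\}.
\]
The upper bound has two steps. A crossing on which $|\phi|$ is large is almost
always accompanied by a crossing of constant sign. A deterministic shift of
bounded energy then makes crossings of constant sign unlikely.
\end{abstract}

\section{Introduction and results}

Typical values of the planar free field in a box of side $N$ have size
$\sqrt{\log N}$. Fang and Xu~\cite{FX} showed that the bulk of the box can
nevertheless be crossed by a path on which the field stays bounded, uniformly
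in $N$. Their proof combines an exploration of a marked loop soup, a massive
field, a network with two added vertices, and Gaussian chaining. This paper
gives a proof that needs none of these four constructions and that yields the
correct order of the tail.

\subsection{The model and the crossing height}

Put $B_r=[-r,r]^2\cap\mathbb Z^2$. Fix an integer $N\geq1$, let $D=B_{2N}$, and
let $\mathsf Q=I-P_D$, where $P_D(x,y)=\frac14\ind_{\{|x-y|_1=1\}}$ for
$x,y\in D$. The field is $\phi\sim\mathcal N(0,\mathsf Q^{-1})$. Functions on
$D$ are extended by zero, so that
\[
 \en f^2:=f^{\mathsf T}\mathsf Qf=\frac14\sum_{\{x,y\}}(f(x)-f(y))^2,
\]
the sum being over the edges of $\mathbb Z^2$. The crossing height is
\[
 H_N(f)=\min_\gamma\max_{x\in\gamma}|f(x)|,\qquad H_N=H_N(\phi),
\]
where $\gamma$ ranges over nearest-neighbor paths in $B_N$ from its left side
to its right side. We write $\TOP$ and $\BOT$ for the top and bottom rows of
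$B_N$, and $\Phi$ for the standard normal distribution function. Two vertices
are \emph{star-neighbors} if $|x-y|_\infty=1$.

\subsection{Uniform tails and their consequences}

\begin{theorem}[Gaussian bounds for the crossing height]\label{thm:main}
For all $N\geq1$ and $a\geq0$,
\[
 \Phi\!\left(-a\sqrt{\frac2{\log2}}\right)\leq\PP(H_N>a)
 \leq3\exp\{-2^{-32}a^2\}.
\]
\end{theorem}

The lower bound is that of~\cite[Theorem 1.1]{FX}. The upper bound implies the
one stated there.

\begin{corollary}[The upper bound of Fang and Xu]
For all $N\geq1$ and $a\geq0$,
\[
 \PP(H_N>a)\leq4\exp\!\left\{-2^{-29}\frac{a^2}{\log(2+a)}\right\}.
\]
\end{corollary}
\begin{proof}
If $\log(2+a)\geq8$, this is weaker than Theorem~\ref{thm:main}. Otherwise
$a<2^{12}$, and the right side exceeds $4/e>1$.
\end{proof}

In particular $(H_N)$ is tight, and integrating the tail gives
$\sup_N\EE\exp(2^{-33}H_N^2)\leq4$. By the lower bound, the power $a^2$ cannot
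be improved. We have not tried to optimize the constants.

\subsection{Earlier work}

\paragraph{Two-sided crossings.}
The question of percolation in a bounded band is discussed by Aru, Garban and
Sep\'ulveda~\cite{AGS}. Gao, Nolin and Qian~\cite{GNQ} obtained crossings at
height $C\sqrt{\log\log N}$ through arm estimates for the loop soup. Tightness
is due to Fang and Xu~\cite{FX}. They also report that Gao and coauthors have
another solution in preparation, which we have not seen.

\paragraph{One-sided crossings.}
For one-sided level sets, crossing estimates with Gaussian tails appear in Ding
and Li~\cite{DingLi}. Lupu~\cite{Lupu} and Zhai~\cite{Zhai} showed that random
walk trajectories can be placed inside a level set, and this was applied to
planar excursion clouds in~\cite{DEPTV}. Section~\ref{sec:shift} uses the same
device.

\paragraph{The role of the present arguments.}
Three ideas in the upper bound come from~\cite{FX}: the graph in which an
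activated vertex can be entered from all its neighbors, the observation that
one excursion is enough to keep a vertex pivotal, and the realization of
independent activations by blocks in Lupu's coupling. We prove the versions we
need. The lower bound is their argument, included for completeness.

Three steps are different. First, we replace high vertices by independent ones
in a fixed order, as in the classical comparison method of
McDiarmid~\cite{McD} and Kuulasmaa~\cite{Kuu}. No exploration history then has
to be tracked. Second, we average over the density of the independent
activations. This turns a comparison of probabilities into an approximate
inclusion of events for a single field, with a Gaussian error. Third, that
error is small enough to survive a shift of size proportional to $a$. The shift
takes the place of the massive field, and this is why the logarithm disappears.

\section{Proof overview and reductions}

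Let $\Sign$ be the set of functions on $D$ that are strictly positive, or
strictly negative, along some nearest-neighbor path in $D$ from $\TOP$ to
$\BOT$. The upper bound rests on two estimates, valid for every $N\geq1$.

\begin{proposition}[High crossings force sign crossings]\label{prop:sign}
For $a\geq200$,
\[
 \PP(H_N>a,\ \phi\notin\Sign)\leq\Phi(-a/3).
\]
\end{proposition}

\begin{proposition}[A shift that blocks sign crossings]\label{prop:shift}
Let $\kappa=4\cdot10^{-7}$. For every $b>0$ there is a function $f$ on $D$ with
\[
 \max|f|\leq b,\qquad\en f\leq7b,\qquad
 \PP(\phi+f\in\Sign)\leq8e^{-\kappa b^2}.
\]
\end{proposition}

We use two classical facts throughout.

\paragraph{Planar duality \cite[Chapter 2]{Kesten}.}
If the vertices of a lattice rectangle are colored black and white, there is
either a black nearest-neighbor left--right crossing or a white top--bottom
crossing by star-neighbors, and never both. Thus $H_N(f)>a$ exactly when a star
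path in $B_N\cap\{|f|>a\}$ joins $\TOP$ to $\BOT$.

\paragraph{The Gaussian shift inequality \cite[Theorem 1]{KL}.}
For a Borel set $E\subset\mathbb R^D$ with $\PP(\phi\in E)=\Phi(t)$, where
$t\in[-\infty,\infty]$, and for any $f\in\mathbb R^D$,
\begin{equation}\label{eq:shift}
 \Phi(t-\en f)\leq\PP(\phi+f\in E)\leq\Phi(t+\en f).
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
The bound is trivial for $a<256$. For $a\geq256$, put $b=a/24$ and take $f$
from Proposition~\ref{prop:shift}. If $H_N(\phi)>a$, then $H_N(\phi+f)>a-b$.
Hence $\phi+f$ belongs to $\Sign$ or to
$E=\{g:H_N(g)>a-b\}\setminus\Sign$. Proposition~\ref{prop:sign} gives
$\PP(\phi\in E)\leq\Phi(-23a/72)$, so~\eqref{eq:shift} gives
\[
 \PP(\phi+f\in E)\leq\Phi\!\left(-\frac{23a}{72}+\frac{7a}{24}\right)
 =\Phi(-a/36)\leq e^{-a^2/2592}.
\]
Since $\kappa/24^2>2^{-31}$, we obtain $\PP(H_N>a)\leq9\exp\{-2^{-31}a^2\}$.
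A probability is at most its square root, which gives the stated bound.
\end{proof}

\paragraph{Organization.}
Section~\ref{sec:soup} records the standard loop-soup facts.
Sections~\ref{sec:comparison} and~\ref{sec:shift} prove
Propositions~\ref{prop:sign} and~\ref{prop:shift}, and Section~\ref{sec:lower}
proves the lower bound.

\section{Finite loop soups}\label{sec:soup}

Give each closed nearest-neighbor path of length $k\geq2$ in $D$ the weight
$4^{-k}/k$. The loop measure is the image of these weights when cyclic shifts
are identified. Let $\LL$ be a Poisson process whose intensity is one half of
this measure, and let $n_x$ be the total number of visits of its loops to $x$.
The \emph{cluster} of a vertex is its component in the graph of edges traversed
by $\LL$.

Write $\Gamma_s$ for a Gamma variable of shape $s$ and rate one. Independently
of $\LL$ and of each other, take $\xi_x\sim\Gamma_{1/2}$,
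$\tau_{x,i}\sim\Gamma_1$, and a uniform variable $V_e$ on $[0,1]$ for each edge
$e$ of $D$. The occupation field is
\[
 X_x=\xi_x+\tau_{x,1}+\dots+\tau_{x,n_x}.
\]
Call $e=\{x,y\}$ \emph{open} if it is traversed by $\LL$ or if
$V_e\leq1-\exp(-\frac12\sqrt{X_xX_y})$.

\begin{theorem}[{Le Jan \cite{LeJan}; Lupu \cite[Theorem 1 bis]{Lupu}}]
\label{thm:lupu}
Give each component of the open graph an independent fair sign, and let
$\sigma_x$ be the sign of the component of $x$. Then
$(\sigma_x\sqrt{2X_x})_{x\in D}$ has the law of $\phi$.
\end{theorem}

Fix star-neighbors $u,v\in D$. An \emph{excursion} is a nearest-neighbor path
in $D$ that starts at $u$ and ends at its first return to $u$. Let $\rho$ give
weight $4^{-k}$ to each excursion of length $k$ that avoids $v$, and let $r>0$
be its total mass. A simple random walk from $u$ reaches $v$ within two steps
with probability at least $1/8$, so $r\leq7/8$. The following decomposition is
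classical; see~\cite[Chapter 7]{LeJan}.

\begin{lemma}[Excursions at a vertex]\label{lem:exc}
Cut the loops of $\LL$ that visit $u$ and avoid $v$ into excursions. Their
number equals $n$ with probability
$\pi_n=\sqrt{1-r}\binom{2n}{n}4^{-n}r^n$. Given $n$, they have the law of an
unordered sample of $n$ independent excursions with law $\rho/r$. Moreover
$\pi_n\leq r^{n-1}\pi_1$ for $n\geq1$.
\end{lemma}
\begin{proof}
On loops that avoid $v$ and visit $u$ exactly $k$ times, the loop measure is
the image of $\rho^{\otimes k}/k$ under concatenation. For a function $h$ on
excursions with values in $[0,1]$, the Poisson exponential formula gives
\[
 \EE\prod_eh(e)
 =\exp\Bigl\{\frac12\sum_{k\geq1}\frac{\rho(h)^k-r^k}k\Bigr\}
 =\sqrt{\frac{1-r}{1-\rho(h)}}
 =\sum_{n\geq0}\pi_n\Bigl(\frac{\rho(h)}r\Bigr)^n.
\]
This identifies the law. The last claim holds because $\binom{2n}n4^{-n}$ is
decreasing.
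\end{proof}

\section{Comparison with independent activations}\label{sec:comparison}

In this section $\phi$ is the field built in Theorem~\ref{thm:lupu}. Fix
$a\geq200$ and set
\[
 \lambda=a^2/2,\qquad
 \HH=\{x:X_x>\lambda\}=\{x:|\phi(x)|>a\},\qquad
 \varepsilon=8(8\lambda+65)e^{-\lambda/8}.
\]
For $A\subset D$, an \emph{$A$-path} is a sequence of vertices of $D$ in which
every step either follows an edge traversed by $\LL$, in either direction, or
moves to a star-neighbor that belongs to $A$. We think of the vertices of $A$
as activated. Let $\Conn(A)$ be the event that some $A$-path leads from $\TOP$
to $\BOT$. It is increasing in $A$ and in the set of traversed edges. By
duality,
\begin{equation}\label{eq:high}
 \{H_N>a\}\subset\Conn(\HH).
\end{equation}
A vertex $u$ is \emph{pivotal} for $A$ if $\Conn(A\cup\{u\})$ occurs and
$\Conn(A\setminus\{u\})$ does not.

\subsection{Pivotal vertices are rarely high}

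\begin{lemma}[The pivotal estimate]\label{lem:pivotal}
Fix $I,J\subset D$ and $u\in D$. Let $\Pi$ be the event that $u$ is pivotal
for $A=I\cup(\HH\cap J)$. Then
$\PP(\Pi,\,u\in\HH)\leq\varepsilon\,\PP(\Pi)$.
\end{lemma}
\begin{proof}
\emph{A neighbor outside the cluster.}
Suppose that $\Pi$ occurs. Let $C$ be the cluster of $u$, and let $\gamma$ be
an $(A\cup\{u\})$-path from $\TOP$ to $\BOT$. It must visit $u$. No
$(A\setminus\{u\})$-path from $\TOP$ reaches $C$, since it could be continued
to $u$ and then along $\gamma$ from the last visit of $\gamma$ to $u$.
Therefore $\gamma$ first enters $C$ at $u$, coming from a star-neighbor
$v\notin C$. In particular, $\Pi$ implies one of the at most eight events
\[
 F_v=\{\text{no loop of $\LL$ visits both $u$ and $v$}\},
 \qquad v\in D,\ |u-v|_\infty=1.
\]

\emph{One excursion is enough.}
Cut the loops through $u$ into their $n_u$ excursions. The event $\Pi$ is
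determined by these excursions, the loops avoiding $u$, and the variables
$\xi_x,\tau_{x,i}$ with $x\neq u$. We claim that, if $\Pi$ occurs and
$n_u\geq1$, then $\Pi$ still occurs when all excursions but a suitable one are
deleted.

Deletion removes traversed edges and lowers $X$, and it does so only in $C$.
So $\Conn(A\setminus\{u\})$ still fails. Let $z$ be the last vertex of $\gamma$
in $C$. The part of $\gamma$ up to its first visit to $u$ and the part from $z$
onward both remain $(A\cup\{u\})$-paths. If $z=u$, keep any excursion.
Otherwise join $u$ to $z$ by a path of traversed edges, take the last of its
edges that lies on an excursion, and keep that excursion. Together with the
loops avoiding $u$, it still joins $u$ to $z$. This proves the claim.

\emph{Summation.}
Fix $v$ and condition on $F_v$. This only removes the loops through both $u$
and $v$. The excursions therefore have the law in Lemma~\ref{lem:exc}, and are
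independent of the loops avoiding $u$ and of $\xi,\tau$. Put
$q=\PP(\Pi\mid F_v)$ and $q_n=\PP(\Pi\mid F_v,\,n_u=n)$. The claim and a union
bound give $q_n\leq nq_1$ for $n\geq1$. Hence
\[
 \pi_0q_0\leq q,\qquad
 \pi_nq_n\leq nr^{n-1}\pi_1q_1\leq nr^{n-1}q\quad(n\geq1).
\]
Given $F_v$ and $n_u=n$, the variable $X_u\sim\Gamma_{n+1/2}$ is independent of
$\Pi$, and it is stochastically smaller than $\Gamma_{n+1}$. Thus
\begin{align*}
 \PP(\Pi,\,u\in\HH\mid F_v)
 &\leq q\Bigl(e^{-\lambda}
   +\int_\lambda^\infty\sum_{n\geq1}nr^{n-1}\frac{t^ne^{-t}}{n!}\,dt\Bigr)\\
 &=q\Bigl(e^{-\lambda}+\int_\lambda^\infty te^{-(1-r)t}\,dt\Bigr)
 \leq q\,(8\lambda+65)e^{-\lambda/8},
\end{align*}
because $1-r\geq1/8$. Multiply by $\PP(F_v)$, use $q\,\PP(F_v)\leq\PP(\Pi)$,
and sum over $v$.
\end{proof}

\subsection{Replacing high vertices by independent ones}

Let $(U_x)_{x\in D}$ be independent uniform variables on $[0,1]$, independent
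of the pair $(\LL,\HH)$. Put $I_p=\{x:U_x\leq p\}$ and
$\theta(p)=\PP(\Conn(I_p))$.

\begin{lemma}[Replacement]\label{lem:replace}
For $0\leq p\leq1-\varepsilon$,
\[
 \PP\bigl(\Conn(I_p\cup\HH)\bigr)\leq\theta(p+\varepsilon).
\]
\end{lemma}
\begin{proof}
For $J\subset D$ let $A_J=I_p\cup(\HH\cap J)\cup(I_{p+\varepsilon}\setminus J)$.
Then $A_D=I_p\cup\HH$ and $A_\varnothing=I_{p+\varepsilon}$. It suffices to show
that $\PP(\Conn(A_J))\leq\PP(\Conn(A_{J\setminus\{u\}}))$ for $u\in J$.

The two sets agree away from $u$. So the event $\Pi$ that $u$ is pivotal is the
same for both, and it is independent of $U_u$. Outside $\Pi$ the two connection
events coincide. On $\Pi$, each occurs exactly when $u$ is activated. Applying
Lemma~\ref{lem:pivotal} conditionally on $U$, we get
\[
 \PP(\Pi,\,u\in A_J)\leq p\,\PP(\Pi)+\PP(\Pi,\,u\in\HH)
 \leq(p+\varepsilon)\PP(\Pi)=\PP(\Pi,\,u\in A_{J\setminus\{u\}}).\qedhere
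\]
\end{proof}

Only independence from $(\LL,\HH)$ was used. We are therefore free to let $U$
depend on the signs of $\phi$.

\begin{lemma}[Activations that preserve the sign]\label{lem:blocks}
Let $\delta=2^{-147}$. On an enlarged probability space, the variables $U_x$
can be chosen so that $\Conn(I_\delta)\subset\{\phi\in\Sign\}$.
\end{lemma}
\begin{proof}
Call a vertex $x$ \emph{good} if $X_x\geq1$, and an edge $e$ \emph{good} if
$V_e\leq1/8$. A good edge with good endpoints is open, since $1-e^{-1/2}>1/8$.

Condition on $(\LL,\HH)$. The vertices and edges are then good independently,
each with probability at least $1/8$. The bound is clear for edges and for
vertices of $\HH$. At any other vertex, $X_x$ is a $\Gamma_{n_x+1/2}$ variable
conditioned to be at most $\lambda$. Its density relative to that of
$\Gamma_{1/2}$ is nondecreasing on $(0,\lambda]$, so the probability in question
is at least
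$\PP(1\leq\Gamma_{1/2}\leq\lambda)\geq2\Phi(-\sqrt2)-e^{-\lambda}>1/8$.

The \emph{block} of $x$ consists of $x$, its star-neighbors in $D$, and the
lattice edges between these vertices. A block has at most $9+12=21$ elements,
and an element lies in at most nine blocks. For every block and each of its
elements, toss an independent coin with success probability $2^{-7}$. Since
$9\cdot2^{-7}<1/8$, the coins can be coupled with our variables so that any
element with a successful coin is good. The conditional law of the coins does
not depend on $(\LL,\HH)$, so they are independent of this pair.

All coins of a given block succeed with probability at least
$2^{-7\cdot21}=\delta$, independently for different blocks. Using extra
randomness, choose $U_x$ so that $U_x\leq\delta$ only if this happens for the
block of $x$. For $x\in I_\delta$, every edge of that block is open. Each step
of an $I_\delta$-path can thus be replaced by open edges, and the sign of
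$\phi$ is constant along open paths.
\end{proof}

\subsection{Averaging over the density}

\begin{proof}[Proof of Proposition~\ref{prop:sign}]
Take $U$ from Lemma~\ref{lem:blocks}, and note that $\delta+\varepsilon<1$.
Let $0\leq p\leq\delta$. On the event $\{H_N>a,\ \phi\notin\Sign\}$, the event
$\Conn(I_p\cup\HH)$ occurs by~\eqref{eq:high}, while its subevent $\Conn(I_p)$
fails by Lemma~\ref{lem:blocks}. Lemma~\ref{lem:replace} therefore gives
\[
 \PP(H_N>a,\ \phi\notin\Sign)\leq\theta(p+\varepsilon)-\theta(p).
\]
The integral of the right side over $p\in[0,\delta]$ equals
$\int_\delta^{\delta+\varepsilon}\theta-\int_0^\varepsilon\theta\leq\varepsilon$.
Hence
\[
 \PP(H_N>a,\ \phi\notin\Sign)\leq\varepsilon/\delta
 =2^{147}(32a^2+520)e^{-a^2/16}.
\]
Finally, $\Phi(-a/3)\geq(2\pi)^{-1/2}e^{-(a+3)^2/18}$, so it remains to check
that
\[
 \frac{a^2}{144}-\frac a3-\frac12
 \geq\log\bigl(2^{147}\sqrt{2\pi}\,(32a^2+520)\bigr).
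\]
At $a=200$ the left side exceeds $210$ and the right side is less than $117$.
Their difference is increasing for $a\geq200$.
\end{proof}

\section{Barriers and the deterministic shift}\label{sec:shift}

We use the following form of the domination in the second Ray--Knight theorem.
It is \cite[Theorem 3.1]{Zhai}, a variant of \cite[Theorem 3]{Lupu}, for the
network with conductances $1/4$ in which $\mathbb Z^2\setminus D$ is collapsed
to one vertex and the walk is run up to local time $b^2/2$ at that vertex.

\begin{theorem}[Lupu; Zhai]\label{thm:zhai}
Let $b>0$. Let each lattice edge with exactly one endpoint in $D$ independently
emit a Poisson number, with mean $b^2/8$, of independent simple random walks,
started at that endpoint and stopped on leaving $D$. The set of vertices of $D$
that they visit is stochastically dominated by $\{x\in D:\phi(x)>-b\}$.
\end{theorem}

\begin{lemma}[A barrier in a strip]\label{lem:barrier}
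Let $L=4N+2$, and let $\Sigma$ consist of $W-1\geq1$ consecutive rows, or
columns, of $D$, where $L/W\leq32/7$. With probability at least
$1-e^{-\kappa b^2}$, the two ends of $\Sigma$ are joined by a nearest-neighbor
path in $\Sigma\cap\{\phi>-b\}$.
\end{lemma}
\begin{proof}
Choose coordinates in which $\Sigma=\{1,\dots,L-1\}\times\{1,\dots,W-1\}$, and
put
\[
 h(i,j)=\sin(\pi j/W)\,\frac{\sinh(\pi i/W)}{\sinh(\pi L/W)}.
\]
This function is subharmonic on $\Sigma$, because $\cos t+\cosh t\geq2$. It is
at most one on the side $i=L$ and vanishes on the other three sides of the
outer boundary. So a walk from $(1,j)$ first leaves $\Sigma$ through the side
$i=L$ with probability at least $h(1,j)$.

Count the walks of Theorem~\ref{thm:zhai} that enter at one end of $\Sigma$ and
stay in $\Sigma$ until they leave at the other. We have
$\sum_j\sin(\pi j/W)\geq\sum_j\sin^2(\pi j/W)=W/2$, so their number is Poisson
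with mean at least
\[
 2\cdot\frac{b^2}8\sum_{j=1}^{W-1}h(1,j)
 \geq\frac{b^2}4\cdot\frac W2\cdot\frac\pi W\cdot2e^{-\pi L/W}
 \geq\frac\pi4e^{-32\pi/7}\,b^2>\kappa b^2.
\]
Here $\frac\pi4e^{-32\pi/7}\approx4.5\cdot10^{-7}$. One such walk joins the two
ends, and Theorem~\ref{thm:zhai} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:shift}]
We take $f$ equal to $b$ around $\TOP$ and to $-b$ around $\BOT$. Put $M=2N+1$
and $w=\lceil N/8\rceil$. For $1\leq j\leq w$ let
$R_j=([-M+j,M-j]\times[j,M-j])\cap\mathbb Z^2$, and let $R_j'$ be its
reflection in the horizontal axis. Define
\[
 f=\frac bw\sum_{j=1}^w\bigl(\ind_{R_j}-\ind_{R_j'}\bigr).
\]
Clearly $\max|f|\leq b$. The $2w$ rectangles have disjoint edge boundaries, each
containing at most $12N+2$ edges. Hence
\[
 \en f^2\leq\frac14\cdot2w(12N+2)\frac{b^2}{w^2}
 =\frac{6N+1}w\,b^2\leq49b^2.
\]

Suppose that $\phi+f<0$ along a nearest-neighbor path from $\TOP$ to $\BOT$.
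The path starts in $R_w$, where $f=b$, and ends outside $R_w$. It therefore
joins $\TOP$ to one of the four sides of $R_w$ within $\{\phi<-b\}$. In doing
so it crosses the width of one of the four strips
\[
 \{w\leq x_2\leq N\},\quad\{N\leq x_2\leq M-w\},\quad
 \{N\leq x_1\leq M-w\},\quad\{N\leq-x_1\leq M-w\}
\]
of $D$. By duality, the ends of that strip are not joined inside it by a path
in $\{\phi>-b\}$. Each strip has $W\geq N-w+2\geq(7N+9)/8$, so $L/W\leq32/7$.
By Lemma~\ref{lem:barrier}, a negative path exists with probability at most
$4e^{-\kappa b^2}$.

The law of $\phi+f$ is unchanged if we reflect in the horizontal axis and
reverse the sign. So the same bound holds for a positive path.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
We follow~\cite{FX}. Let $E$ be the set of functions that are positive along a
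star path in $B_N$ from $\TOP$ to $\BOT$. By duality, if $\phi\notin E$, then
$\phi\leq0$ along a nearest-neighbor left--right crossing of $B_N$. Almost
surely $\phi$ has no zeros in $D$, so a quarter-turn and a change of sign map
such a field into $E$. Both operations preserve the law of $\phi$. Hence
$\PP(\phi\in E)\geq1/2$.

Define
\[
 s=\sum_{j=N}^{2N}\frac1{2j+1}\geq\int_N^{2N+1}\frac{dx}{2x+1}>\frac{\log2}2,
 \qquad g=\frac1s\sum_{j=N}^{2N}\frac{\ind_{B_j}}{2j+1}.
\]
Then $g=1$ on $B_N$. The boxes $B_j$ have disjoint edge boundaries, of sizes
$4(2j+1)$, so $\en g^2=1/s<2/\log2$. If $\phi-ag\in E$, then $\phi>a$ along a
star path in $B_N$ from $\TOP$ to $\BOT$, and so $H_N>a$. By~\eqref{eq:shift},
\[
 \PP(H_N>a)\geq\PP(\phi-ag\in E)\geq\Phi(-a\en g)
 \geq\Phi\!\left(-a\sqrt{\frac2{\log2}}\right).\qedhere
\]
\end{proof}

\end{document}
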